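\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\Zset}{\mathbb{Z}}

\begin{document}

\title{Linear toughness forces $k$-regular $k$-connected\\ spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study toughness conditions under which a graph has a spanning subgraph of given
node-connectivity and smallest possible degrees. We prove that there is a constant $c$ such that,
for every $k\ge 4$, every $ck$-tough graph on $n>k$ nodes with $kn$ even has a $k$-regular
$k$-connected spanning subgraph. The linear dependence on $k$ is best possible. As a consequence,
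for every $m\ge2$, toughness $O(m)$ forces $m$ edge-disjoint spanning trees whose union has maximum
degree at most $2m$. This proves a conjecture of Hasanvand for all $m\geq 2$, and improves the
previous degree bound $2m+1$, obtained under toughness $O(m^2)$. One step of the proof adapts a
coloring argument that Fukunaga, Nutov, and Ravi developed for degree-bounded network design.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Problem definition}

Throughout, $G=(V,E)$ is a finite simple graph, $n=|V|$, and $\omega(G)$ is the number of
components of $G$. The graph is \emph{$t$-tough} if $\omega(G-S)\le\max\{1,|S|/t\}$ for every
$S\subseteq V$. A \emph{$k$-factor} is a $k$-regular spanning subgraph, and ``$k$-connected''
refers to node-connectivity. Since a $k$-connected graph has minimum degree at least $k$, the
following problem imposes the strongest degree bound that is compatible with $k$-connectivity.

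\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{\emph{$k$-Connected $k$-Factor}}\\
Is there a number $t$, depending only on $k$, such that every $t$-tough graph with $n>k$ and $kn$
even has a $k$-connected $k$-factor? If so, how fast must $t$ grow with $k$?
\end{minipage}}
\end{center}

For $k=2$ a positive answer is Chv\'atal's conjecture on Hamiltonian cycles~\cite{Chvatal}. This
paper is about larger $k$.

A graph is \emph{$m$-tree-connected} if it has $m$ edge-disjoint spanning trees. A $2m$-connected
$2m$-factor has this property~\cite{NW,Tutte61}. So the case $k=2m$ strengthens the following
conjecture, stated in the introduction of~\cite{HasTrees}.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{\emph{Hasanvand's Conjecture}}\\
For each positive integer $m$ there is $t_m$ such that every $t_m$-tough graph with $n\ge 2m$ has an
$m$-tree-connected spanning subgraph of maximum degree at most $2m$.
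\end{minipage}}
\end{center}

Such a subgraph has at least $m(n-1)$ edges, so the bound $2m$ cannot be lowered when $n>2m$.

\subsection{Previous work}

\subsubsection{Factors without connectivity requirements}

Enomoto, Jackson, Katerinis, and Saito~\cite{EJKS} proved that every $k$-tough graph with $n>k$ and
$kn$ even has a $k$-factor. They also showed that toughness $k-\epsilon$ is not enough for any
$\epsilon>0$. Katerinis~\cite{Katerinis} treated non-uniform degrees. These results rest on Tutte's
factor theorem and give no control over the components of the factor.

\subsubsection{Connected spanning subgraphs with small degrees}

Win~\cite{Win} showed that every $1$-tough graph has a spanning tree of maximum degree at most $3$.
Ellingham and Zha~\cite{EZ} joined the cycles of a $2$-factor by a matching, and so found in every
$4$-tough graph with $n\ge3$ a connected spanning subgraph with degrees in $\{2,3\}$. For $k\ge3$ and
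$n>k$, toughness $k$ gives a connected spanning subgraph with degrees in $\{k,k+1\}$;
see~\cite{ENV,HasFactors}. Hasanvand~\cite{HasTrees} obtained an $m$-tree-connected spanning
subgraph of maximum degree at most $2m+1$, under a condition that follows from toughness $O(m^2)$.

Each of these results spends one extra unit of degree on connectivity. We know of no published
toughness bound, independent of $n$, that forces even a connected $k$-factor in general graphs.

\subsubsection{Node-connectivity with degree bounds}

Fukunaga, Nutov, and Ravi~\cite{FNR} gave bicriteria approximation algorithms for degree-bounded
node-connectivity problems. The obstacle they faced is that one node can lie on the boundaries of
many node-cuts, even if these cuts form a laminar family. Their Structural Lemma charges the repeated
occurrences to the leaves of the family, at most $O(k)$ to each leaf. Arguments designed for
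edge-cuts then apply to node-cuts, with an additive loss of $O(k)$. They also used the fact that a
small boundary can meet only few other cuts, in a coloring argument that sharpens a bound of Cheriyan
and V\'egh~\cite{CV}. Their algorithms violate the degree bounds, so they do not yield $k$-factors.

Another route to node-connectivity goes through rigidity matroids. Building on work of
Vill\'anyi~\cite{Villanyi}, Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi~\cite{GJKV} packed
$d$-rigid, and hence $d$-connected, spanning subgraphs in highly connected graphs. Rigidity requires
connectivity of order $d^2$. We therefore use their theorem only in bounded dimension.

\subsection{Our results}

Our main result answers both questions of the $k$-Connected $k$-Factor problem for every $k\geq 4$.

\begin{theorem}\label{t:main}
There is a constant $c\geq 1$ such that, for every integer $k\ge4$, every $ck$-tough graph with $n>k$
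and $kn$ even has a $k$-connected $k$-factor.
\end{theorem}

By the examples of~\cite{EJKS}, the toughness bound is optimal up to the value of $c$. The theorem has
the following two consequences.

\begin{corollary}\label{c:trees}
Hasanvand's Conjecture holds for every $m\ge2$, with $t_m=2cm$.
\end{corollary}

\begin{corollary}\label{c:degree}
For every $k\ge3$, every $c(k+1)$-tough graph with $n>k$ has a $k$-connected spanning subgraph of
maximum degree at most $k+1$.
\end{corollary}

Linear toughness is necessary in both corollaries, because a large clique with one extra node of
degree $j$ is $j/2$-tough.

\subsubsection*{Remark}
Our methods do not cover $k\in\{2,3\}$ in Theorem~\ref{t:main}. Nor do they cover $m=1$ in
Hasanvand's Conjecture, which asks for a Hamiltonian path. For all large $k$ we show that toughness
$10^5k$ suffices. The finitely many remaining values of $k$ make $c$ much larger, and we have not
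tried to optimize it.

\subsection{Organization}

Section~\ref{s:formulation} splits Theorem~\ref{t:main} into two statements,
Theorems~\ref{t:large} and~\ref{t:fixed}, and shows when a subgraph extends to a $k$-factor.
Section~\ref{s:boundaries} contains the structural results on overlapping boundaries.
Section~\ref{s:matroids} finds matroid bases under degree bounds. Theorems~\ref{t:large}
and~\ref{t:fixed} are proved in Sections~\ref{s:large} and~\ref{s:fixed}.

\section{Extending a subgraph to a $k$-factor (Theorem~\ref{t:main})}\label{s:formulation}

\subsection{Two ranges of $k$}

A complete graph with $n>k\geq 2$ and $kn$ even has a $k$-connected $k$-factor~\cite{Harary}.
\emph{From now on, all tough graphs are assumed to be non-complete}, except in the derivation of
the two corollaries below. A non-complete $t$-tough graph has connectivity at least $2t$. Hence its
minimum degree is at least $2t$, and $n>2t$.

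\begin{theorem}[Implies Theorem~\ref{t:main} for large $k$]\label{t:large}
There is $k_0$ such that, for $k\ge k_0$, every $10^5k$-tough graph with $kn$ even has a
$k$-connected $k$-factor.
\end{theorem}

\begin{theorem}[Implies Theorem~\ref{t:main} for bounded $k$]\label{t:fixed}
For every $k\ge4$ there is $t(k)$ such that every $t(k)$-tough graph with $kn$ even has a
$k$-connected $k$-factor.
\end{theorem}

Theorem~\ref{t:main} follows, with $c$ the maximum of $10^5$ and the numbers $t(k)/k$ for
$4\le k<k_0$.

For Corollary~\ref{c:trees}, take $k=2m$ and recall that $2m$-edge-connected graphs are
$m$-tree-connected~\cite{NW,Tutte61}. In the remaining case $n=2m$, the graph is complete and
decomposes into $m$ Hamiltonian paths. For Corollary~\ref{c:degree}, apply Theorem~\ref{t:main}
with the even member of $\{k,k+1\}$. In the remaining case $n=k+1$, the graph is complete and is itself
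the required subgraph.

\subsection{Consequences of toughness}

For a node set $X$, let $N(X)$ be the set of nodes outside $X$ with a neighbor in $X$. Two node sets
are \emph{strongly disjoint} if they are disjoint and no edge joins them. We identify a spanning
subgraph $W$ with its edge set, so $G-W$ is obtained by deleting edges only.

\begin{lemma}\label{l:tough}
Let $G$ be $t$-tough, let $S\subseteq V$, and let $q\le t/2$ be a positive integer.
\begin{itemize}
\item[\rm(i)] Let $X_1,\dots,X_m$ be non-empty, pairwise strongly disjoint node sets of $G-S$.
Suppose that, in $G-S$, each $X_i$ has at most $q$ neighbors and some node outside $X_i$ is not a
neighbor of $X_i$. Then $m\le2|S|/t$.
\item[\rm(ii)] If $I$ is an independent set of $G$ and each node of $I$ has at most $q$ neighbors
outside $S$, then $|I|\le2|S|/t$.
\item[\rm(iii)] At most $2q|S|/t$ nodes of $G-S$ have degree less than $q$ in $G-S$.
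\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may assume $m\ge1$. Deleting $S$ and the neighbors of all the $X_i$ leaves at least
$\max\{m,2\}$ components, so $tm\le|S|+qm$. In (ii) we have $|N(I)|\ge t|I|$, by toughness if
$|I|\ge2$ and by the minimum degree if $|I|=1$. On the other hand, $|N(I)|\le|S|+q|I|$. In (iii),
at least a $1/q$ fraction of the nodes in question form an independent set, to which (ii) applies.
\end{proof}

\begin{lemma}\label{l:complete}
Let $1\le a\le k$, let $kn$ be even, and let $G$ be $t$-tough with $t\ge16k^2/a$. Let $W$ be a
spanning subgraph of maximum degree at most $k-a$ such that
\[
\omega(G-W-S)\le1+a|S|/2\qquad\text{for all }S\subseteq V.
\]
Then $G$ has a $k$-factor that contains $W$.
\end{lemma}

\begin{proof}
Put $G'=G-W$ and $f(v)=k-\deg_W(v)$, so that $a\le f(v)\le k$ and $f(V)$ is even. By Tutte's
theorem~\cite{Tutte52}, $G'$ has a spanning subgraph with degrees $f$ if, for all disjoint
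$S,T\subseteq V$,
\[
\theta:=f(S)+\sum_{v\in T}\bigl(\deg_{G'-S}(v)-f(v)\bigr)-o(S,T)\ge0 .
\]
Here $o(S,T)$ is the number of components $C$ of $G'-S-T$ for which $f(C)$ plus the number of edges
of $G'$ between $C$ and $T$ is odd. Since $\theta\equiv f(V)\pmod 2$ always holds, it suffices to
prove $\theta\ge-1$. The hypothesis gives
\[
\theta\ge-1+\frac a2|S|-\sum_{v\in T}\Bigl(f(v)+\frac a2-\deg_{G'-S}(v)\Bigr).
\]
Each summand is at most $2k$, and it is positive only if $\deg_{G-S}(v)<k+a/2<2k$. By
Lemma~\ref{l:tough}(iii), the sum is at most $2k\cdot4k|S|/t\le a|S|/2$.
\end{proof}

\subsection*{Proof ideas in Theorems~\ref{t:large} and~\ref{t:fixed}}

We look for a subgraph $W$ of maximum degree below $k$ that already rules out the non-trivial small
node-cuts. Its complement must remain connected enough for Lemma~\ref{l:complete}. In both proofs, $W$
consists of a sparse graph that handles cuts with a small side, and a matching that handles the other
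cuts. The matching is a base of a matroid defined on a partition of $V$.

For large $k$, node-cuts can be treated as edge-cuts once
the shared boundary nodes are charged to leaves. We apply this charging to a recursive
decomposition of a graph; \cite{FNR} applied a similar charging to the tight constraints of a linear program.
The outcome is Lemma~\ref{l:partition}. It gives one partition of $V$ such that every node-cut of size
less than $k$ in the sparse graph agrees with a union of parts, up to $8k$ nodes. Edge-connectivity
$8k$ between the parts is then enough. This is a tree-packing requirement, so matroid intersection can
keep the complement of $W$ connected.

For bounded $k$ there is little room in the degrees, and the parts are paths. We need
node-connectivity between them, which we get from rigidity. The coloring argument of~\cite{FNR} turns
toughness into the required rank inequality.

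\section{Overlapping boundaries}\label{s:boundaries}

A \emph{separation} of a graph is a partition $(A,Z,B)$ of its nodes, with parts possibly empty,
such that no edge joins $A$ and $B$. In the terminology of~\cite{FNR}, $(A,A\cup Z)$ is a biset that
is covered by no edge, and $Z$ is its \emph{boundary}.

\subsection{Charging shared nodes to leaves}

Fix a graph $J$ on $V$ and positive integers $k$ and $s\ge4k$.

\begin{definition}
A set $Y\subseteq V$ is a \emph{core} if $|Y|\ge s$ and every separation $(A,Z,B)$ of $J[Y]$ with
$|Z|<k$ satisfies $\min\{|A|,|B|\}\le|Z|$.
\end{definition}

The next lemma splits a graph along small separations, as in Mader's proof that dense graphs have
highly connected subgraphs~\cite{Mader}. Its count of repeated nodes resembles the Structural
Lemma of~\cite{FNR}.

\begin{lemma}\label{l:sharing}
If $U\subseteq V$ contains no core, then there are sets $Y_1,\dots,Y_m\subseteq U$, each of size less
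than $s$, such that every edge of $J[U]$ lies in some $J[Y_i]$ and $\sum_i|Y_i|\le4|U|$.
\end{lemma}

\begin{proof}
We build a binary tree of sets with root $U$. A set of size less than $s$ is a leaf. Any other set
$Y$ is not a core, so $J[Y]$ has a separation with $|Z|<\min\{k,|A|,|B|\}$. The children of $Y$ are
its proper subsets $A\cup Z$ and $B\cup Z$. Let $Y_1,\dots,Y_m$ be the leaves. Every edge of $J[U]$
lies in one of them. The sum $\sigma=\sum_i|Y_i|$ equals $|U|$ plus the total size of the
boundaries used.

If a set has a leaf as a child, then its boundary has at most half the size of that leaf. Such
boundaries contribute at most $\sigma/2$ in total. The number of sets with two non-leaf children is at
most the number of sets with two leaf children. The latter number is at most $\sigma/s$, since two
sibling leaves have total size at least $s$. So the other boundaries contribute at most
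$k\sigma/s\le\sigma/4$. Therefore $\sigma\le|U|+3\sigma/4$.
\end{proof}

\begin{lemma}[Partition Lemma]\label{l:partition}
Suppose that all degrees of $J$ lie in $[0.7k,0.8k]$, and that every set of fewer than $s$ nodes
induces a graph of average degree at most $k/20$. Then $V$ has a partition $\Pset$ into sets of size
at least $s$ with the following property. For every separation $(A,Z,B)$ of $J$ with $|Z|<k$, there
are a union $X$ of members of $\Pset$ and a set $D\subseteq V$ such that
\[
|D|\le8|Z|,\qquad X\setminus D\subseteq A,\qquad (V\setminus X)\setminus D\subseteq B .
\]
\end{lemma}

\begin{proof}
Choose a maximal family of pairwise disjoint cores, and let $U_0$ be the set of nodes that it does not
cover. No set $U\subseteq U_0$ contains a core. By Lemma~\ref{l:sharing}, the degrees of $J[U]$ sum to
at most $k|U|/5$. So at least $k|U|/2$ edges of $J$ leave $U$, and
\begin{equation}\label{e:expand}
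|N_J(U)|\ge|U|/2\qquad\text{for all }U\subseteq U_0 .
\end{equation}

We claim that each $v\in U_0$ has a path $P_v$ in $J$ to a chosen core, such that every node lies on
at most three of these paths. Join a source to each node of $U_0$ by an arc of capacity $1$. Give
every node capacity $3$ and every edge infinite capacity, and join the nodes of the chosen cores to a
sink by arcs of infinite capacity. A finite cut consists of a node set $C$ and some source arcs. Let $U$
be the set of nodes reachable from the source after this cut is deleted. Then $U\subseteq U_0$ and
$N_J(U)\subseteq C$, and the cut contains the arcs to $U_0\setminus(U\cup C)$. By~\eqref{e:expand}, its
capacity is at least $3|C|+|U_0|-|U|-|C|\ge|U_0|$. An integral maximum flow gives the paths.

Define $\Pset$ by adding each $v\in U_0$ to the core where $P_v$ ends. Let $(A,Z,B)$ be a separation
with $|Z|<k$. Assign a chosen core $Y$ to side $A$ if $|Y\cap B|\le|Y\cap Z|$. Otherwise assign it to
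side $B$; then $|Y\cap A|\le|Y\cap Z|$, since $Y$ is a core. Let $X$ be the union of the parts whose
cores are assigned to $A$.

Let $Z'$ consist of $Z$ and of the core nodes that lie on the side opposite to the one assigned to
their core. The cores are disjoint, so $|Z'|\le2|Z|$. Let $D$ consist of $Z'$ and of all
$v\in U_0$ such that $P_v$ meets $Z'$. Then $|D|\le4|Z'|\le8|Z|$. A core node outside $Z'$ lies on the
side assigned to its core. If $v\in U_0\setminus D$, then $P_v$ avoids $Z$ and ends in such a node,
so $v$ lies on that side too.
\end{proof}

\subsection{Meeting all sets with a small boundary}

A \emph{$q$-fragment} of a graph is a non-empty node set $X$ such that $|N(X)|<q$ and $X\cup N(X)$ is
not the whole node set. The proof of the next lemma is the argument given in~\cite{FNR} for weakly
nega-uncrossable families, applied to a minimal transversal.

\begin{lemma}\label{l:transversal}
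Let $\Gamma$ be a graph with more than $q$ nodes in which at most $\nu$ $q$-fragments can be pairwise
strongly disjoint. Then there is a set $T$ of at most $2q\nu$ nodes such that $\Gamma$ becomes
$q$-connected when $T$ is made into a clique.
\end{lemma}

\begin{proof}
Let $T$ be an inclusion-minimal set that meets every $q$-fragment. In a separation with $|Z|<q$ and
$A,B\neq\emptyset$, both $A$ and $B$ are $q$-fragments, so both meet $T$. Hence a clique on $T$ makes
$\Gamma$ $q$-connected.

For $v\in T$, let $X_v$ be an inclusion-minimal $q$-fragment with $X_v\cap T=\{v\}$. It exists by the
minimality of $T$. Suppose that $u,v\in T$ are distinct, $u\notin N(X_v)$, and $v\notin N(X_u)$. Then
\[
X'_u=X_u\setminus(X_v\cup N(X_v))\quad\text{and}\quad X'_v=X_v\setminus(X_u\cup N(X_u))
\]
contain $u$ and $v$, respectively. Counting the contribution of each node gives the standard inequality
$|N(X'_u)|+|N(X'_v)|\le|N(X_u)|+|N(X_v)|$. So one of the two sets, say $X'_u$, is a $q$-fragment.
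By minimality $X'_u=X_u$, which means that $X_u$ and $X_v$ are strongly disjoint.

Form a digraph on $T$ with an arc from $u$ to $v$ whenever $u\in N(X_v)$. Its in-degrees are less than
$q$, so its underlying graph is $(2q-2)$-degenerate and hence $(2q-1)$-colorable. By the previous
paragraph, each color class has size at most $\nu$.
\end{proof}

\section{Matroid bases under degree bounds}\label{s:matroids}

\subsection{Bases with disjoint ports}

Degree bounds are modeled by \emph{ports}, each of which may be used once. Results like the next lemma
are due to Aharoni and Berger~\cite{AB}. We give a direct proof by the alternating-tree method of
Haxell~\cite{Haxell}.

\begin{lemma}\label{l:ports}
Consider a finite matroid of rank $\rho$ in which each element is assigned one or two ports. Suppose
that, for every set $S$ of ports, the elements with no port in $S$ have rank at least $\rho-|S|/4$.
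Then there is a base in which no two elements share a port.
\end{lemma}

\begin{proof}
Call a set \emph{feasible} if it is independent and no two of its elements share a port. Suppose that
the largest feasible sets have fewer than $\rho$ elements. For a largest feasible set $I$ and
elements $x_1,\dots,x_\ell$, where $\ell\geq0$, let $Y_i$ be the set of elements of $I$ that share a
port with $x_i$. Put $Y_{<i}=\bigcup_{j<i}Y_j$. Call the sequence \emph{admissible for $I$} if, for
every $i$,
\begin{itemize}
\item[(a)] $x_i$ shares no port with $x_1,\dots,x_{i-1}$ or with an element of $Y_{<i}$;
\item[(b)] $x_i$ is not spanned by $I\setminus Y_{<i}$;
\item[(c)] $Y_i\ne\emptyset$ if $i<\ell$.
\end{itemize}
By (a) the sets $Y_i$ are disjoint, so $\ell\le|I|+1$. Choose $I$ and an admissible sequence for which
$(|Y_1|,\dots,|Y_\ell|,\infty)$ is lexicographically smallest.

Suppose first that no $Y_i$ is empty. Let $Y$ be their union, and let $S$ be the set of ports of
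$Y\cup\{x_1,\dots,x_\ell\}$. Then $|S|\le4|Y|$. So the elements with no port in $S$ have rank at least
$\rho-|Y|>|I\setminus Y|$, and one of them can be appended as $x_{\ell+1}$. This decreases the vector,
a contradiction.

Hence $\ell\ge1$ and $Y_\ell=\emptyset$. By the maximality of $I$, the set $I+x_\ell$ contains a
circuit $C$, and by (b) this circuit meets $Y_{<\ell}$. Take the least $j$ with
$C\cap Y_j\ne\emptyset$, and take $y\in C\cap Y_j$. Then $I'=I+x_\ell-y$ is feasible. For $i\le j$ we have
$C\subseteq(I\setminus Y_{<i})+x_\ell$, so $I'\setminus Y_{<i}$ and $I\setminus Y_{<i}$ have the same
span. Also, $x_\ell$ shares no port with $x_1,\dots,x_j$. Thus $x_1,\dots,x_j$ is admissible for
$I'$, with sets $Y_1,\dots,Y_{j-1},Y_j-y$. This again decreases the vector.
\end{proof}

\subsection{Rigid subgraphs of tough graphs}

The generic $d$-dimensional rigidity matroid is a matroid on the edges of a complete graph. Its
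restriction to a clique is the corresponding matroid of that clique. A graph is \emph{$d$-rigid} if
its edges span the complete graph on its nodes. We use only the following facts; see~\cite{GJKV}. The
first two are standard, and the third is the packing theorem of that paper for two subgraphs.
\begin{itemize}
\item[(R1)] The complete graph on $p$ nodes has rank at most $dp$. If $p\ge d$, its rank is
$dp-\binom{d+1}2$.
\item[(R2)] A $d$-rigid graph on more than $d$ nodes is $d$-connected.
\item[(R3)] Every $20d(d+1)$-connected graph has two edge-disjoint $d$-rigid spanning subgraphs.
\end{itemize}

For a partition $\Pset$ of $V$, take the union of two copies of this matroid on the complete graph
with node set $\Pset$. We obtain a matroid $\Rig_d(\Pset)$ on $E$ as follows. An edge between two parts
is a parallel copy of the corresponding pair of parts, and an edge inside a part is a loop.

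\begin{lemma}\label{l:rank}
Let every member of $\Pset$ have between $L$ and $2L$ nodes, and let $G$ be $t$-tough with
$t\ge80d(d+1)L$. Put $\rho=2d|\Pset|-d(d+1)$. Then, for every $S\subseteq V$, the edges of $G-S$ have
rank at least $\rho-4d|S|/L$ in $\Rig_d(\Pset)$. In particular, $\Rig_d(\Pset)$ has rank $\rho$, and each
of its bases forms two edge-disjoint $d$-rigid graphs on $\Pset$.
\end{lemma}

\begin{proof}
Put $q=20d(d+1)$ and $p=|\Pset|$. Then $t\ge4qL$ and $p\ge n/(2L)\ge4q$. Let $p_0\le|S|/L$ be the
number of parts contained in $S$. If $p-p_0\le q$, then $\rho\le2dp\le4dp_0$, and the bound is trivial.

Otherwise, let $\Gamma$ be the graph on the other $p-p_0$ parts in which two parts are adjacent if an
edge of $G-S$ joins them. Each $q$-fragment of $\Gamma$ corresponds to a node set of $G-S$ with at most
$2qL\le t/2$ neighbors in $G-S$. By Lemma~\ref{l:tough}(i), at most $2|S|/t$ $q$-fragments are pairwise
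strongly disjoint. Lemma~\ref{l:transversal} gives a set $T$ with $|T|\le4q|S|/t\le|S|/L$ such that
$\Gamma$ with a clique on $T$ is $q$-connected. By (R3) and (R1), this graph has rank $\rho-2dp_0$, while
the clique has rank at most $2d|T|$. Hence $\Gamma$ has rank at least
$\rho-2d(p_0+|T|)\geq\rho-4d|S|/L$. The last assertion follows from (R1) and the case $S=\emptyset$.
\end{proof}

\begin{lemma}\label{l:reserve}
Every $80d(d+1)$-tough graph has two edge-disjoint $d$-rigid spanning subgraphs whose union has
maximum degree at most $16d$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{l:rank} with $L=1$ and the partition into singletons. Give each node $16d$ ports, and
replace each edge $uv$ by parallel copies, one for every choice of a port at $u$ and a port at $v$.
Given a set $S$ of ports, at most $|S|/(16d)$ nodes have all their ports in $S$. Every edge that avoids
these nodes has a copy with no port in $S$. So the rank drops by at most $|S|/4$, and
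Lemma~\ref{l:ports} applies.
\end{proof}

Deleting a graph of bounded degree may disconnect a tough graph. The next lemma shows that toughness
survives if one of these rigid subgraphs is left intact.

\begin{lemma}\label{l:robust}
Let $G$ be $t$-tough, and let $H$ be a $d$-rigid spanning subgraph of maximum degree at most $16d$. Let
$Q\subseteq E\setminus H$ have maximum degree at most $b$, where $t\ge2d(d+b)$. Then $G-Q$ is
$(d/33)$-tough.
\end{lemma}

\begin{proof}
Suppose that $G-Q-S$ is disconnected. Then $|S|\ge d$ by (R2). Let $C$ be a component with at least
$d$ nodes. By (R1), the number of edges of $H$ that leave $C$ is at least
\[
\Bigl(dn-\tbinom{d+1}2\Bigr)-\Bigl(d|C|-\tbinom{d+1}2\Bigr)-\Bigl(d(n-|C|)-\tbinom{d+1}2\Bigr)
=\tbinom{d+1}2 .
\]
All these edges end in $S$, so there are at most $32|S|/d$ such components. The nodes of the other
components have degree less than $d+b$ in $G-S$. By Lemma~\ref{l:tough}(iii), there are at most
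$2(d+b)|S|/t\le|S|/d$ of them.
\end{proof}

\section{Proof of Theorem~\ref{t:large}}\label{s:large}

Let $k$ be sufficiently large, let $G$ be $t$-tough with $t=10^5k$, and put $s=256k$. By
Lemma~\ref{l:reserve} with $d=1$, there are edge-disjoint spanning trees $T_1,T_2$ whose union $H$ has
maximum degree at most $16$.

\subsection{A locally sparse subgraph}

\begin{lemma}\label{l:sparse}
The graph $G-H$ has a spanning subgraph $J$ with the following properties.
\begin{itemize}
\item[\rm(i)] All degrees lie in $[0.7k,0.8k]$.
\item[\rm(ii)] Every set of fewer than $s$ nodes induces average degree at most $k/20$.
\item[\rm(iii)] $|N_J(A)|\ge k$ whenever $2\le|A|\le8k$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\cite{EJKS}, $G$ has a $t$-factor. Delete the edges of $H$ from it, and keep each remaining edge
independently with probability $0.75k/t$. Every degree has mean between $0.75k-1$ and $0.75k$. The
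number of common neighbors of two nodes is binomial with mean at most $5.625\cdot10^{-6}k$. Put
$\eta=9\cdot10^{-6}$. Consider the events that a given node violates (i), and that a given pair with a
common neighbor in the $t$-factor retains more than $\eta k$ common neighbors. By Chernoff's bound,
each event has probability $e^{-\Omega(k)}$. Each shares a random choice with only $k^{O(1)}$ others.
By the Lov\'asz Local Lemma (see~\cite{AS}), some outcome $J$ avoids them all.

Let $|Y|<s$, and let $J[Y]$ have average degree $\delta\geq1$. Counting paths with two edges and using
convexity, we get $\delta(\delta-1)\le\eta k|Y|$. So $\delta\le1+0.048k\le k/20$, which is (ii).

For (iii), put $a=\min\{|A|,20\}$. The neighborhoods of $a$ nodes of $A$ cover at least
$0.7ka-\binom a2\eta k\ge0.6ka$ nodes, so $|N_J(A)|\ge0.6ka-|A|$. This is at least $1.2k-2$ if
$a=|A|$, and at least $4k$ if $a=20$.
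\end{proof}

Fix such a graph $J$, and let $\Pset$ be the partition given by Lemma~\ref{l:partition}.

\subsection{Joining the parts}

\begin{lemma}\label{l:links}
The graph $G$ has a matching $M$ such that $H-M$ is connected, and at least $8k$ edges of $M$ leave
every union of members of $\Pset$ other than $\emptyset$ and $V$.
\end{lemma}

\begin{proof}
Put $\ell=16k$, so that $s=16\ell$. Consider the union of $\ell$ copies of the graphic matroid of the
multigraph $G/\Pset$. Its rank is at most $\rho=\ell(|\Pset|-1)$. Let $S\subseteq V$. By the matroid
union theorem (see~\cite{Schrijver}), the rank of the edges of $G-S$ equals
\[
\rho-\max\{\ell(q-1)-e\}.
\]
Here the maximum is over all partitions of $V$ into unions of members of $\Pset$, with $q$ the number of
classes and $e$ the number of edges of $G-S$ between different classes.

Consider a partition with $e<\ell(q-1)$. Let $U$ consist of $S$ and one end of each of these $e$
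edges. At most $|U|/s$ classes are contained in $U$, and every other class contains a component of
$G-U$. Since $t\ge s$,
\[
q-1\le\frac{2|U|}s\le\frac{|S|+\ell(q-1)}{8\ell},
\]
and so $\ell(q-1)\le|S|/7$. Thus the matroid has rank $\rho$, and Lemma~\ref{l:ports} applies with the
ends of an edge as its ports. We obtain a matching $M_0$ that forms $16k$ edge-disjoint spanning trees
of $G/\Pset$.

We keep half of $M_0$. Define two matroids on $M_0$, with rank functions $r_1$ and $r_2$. The first is
the union of $8k$ copies of the graphic matroid of $M_0$ in $G/\Pset$. In the second, a set $I$ is
independent if $H-I$ is connected. This is a restriction of the cographic matroid of $H$, together with
the free matroid on $M_0\setminus H$. In each matroid, $M_0$ is a union of two independent sets; for the
second, take $M_0\setminus T_1$ and $M_0\setminus T_2$. Hence
\[
r_1(Y)+r_2(M_0\setminus Y)\ge|M_0|/2\qquad\text{for all }Y\subseteq M_0.
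\]
By Edmonds' matroid intersection theorem (see~\cite{Schrijver}), there is a common independent set $M$
of size $|M_0|/2=8k(|\Pset|-1)$. It forms $8k$ edge-disjoint spanning trees of $G/\Pset$, and $H-M$ is
connected.
\end{proof}

\subsection{Completing the factor}

Put $W=J\cup M$. Its maximum degree is at most $0.8k+1\le0.9k$. The graph $G-W$ contains the connected
spanning subgraph $H-M$, so $\omega(G-W-S)\le1+16|S|$ for all $S$. Lemma~\ref{l:complete} with $a=k/10$
gives a $k$-factor $K\supseteq W$.

Suppose that $K$ has a separation $(A,Z,B)$ with $A,B\ne\emptyset$ and $|Z|<k$. It is also a separation
of $J$. Take $X$ and $D$ from Lemma~\ref{l:partition}, so that $|D|<8k$. If $\emptyset\ne X\ne V$, then
$8k$ pairwise disjoint edges of $M$ leave $X$. One of them avoids $D$ and thus joins $A$ to $B$, which is
impossible. So $X\in\{\emptyset,V\}$, and one side, say $A$, is contained in $D$. By
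Lemma~\ref{l:sparse}(iii), $A$ is a single node. Its $k$ neighbors in $K$ all lie in $Z$, a
contradiction. Hence $K$ is $k$-connected, and Theorem~\ref{t:large} is proved.

\section{Proof of Theorem~\ref{t:fixed}}\label{s:fixed}

\subsection{A partition into long paths}

The random cyclic labeling in the next proof is borrowed from Alon's work on linear arboricity;
see~\cite{AS}.

\begin{lemma}\label{l:paths}
For all positive integers $L$ and $\Delta$ there is $r$ with the following property. Let $G_0$ be a
$2r$-regular graph, and let $H$ be a graph on the same nodes with maximum degree at most $\Delta$. Then
the nodes can be partitioned into paths of $G_0$, each with between $L$ and $2L$ nodes, so that no edge
of $H$ has both ends on one path.
\end{lemma}

\begin{proof}
Orient $G_0$ so that all in-degrees and out-degrees equal $r$. Fix an even integer
$h>(8L+1)\Delta$, and put $\epsilon=1/(2h)$. We first label the nodes by elements of $\Zset_h$ so that
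\begin{itemize}
\item[(a)] the ends of every edge of $H$ have labels at cyclic distance more than $4L$;
\item[(b)] for every node and every label, the number of out-neighbors with this label and the number
of in-neighbors with this label both lie between $(1-\epsilon)r/h$ and $(1+\epsilon)r/h$.
\end{itemize}
Color $H$ properly with $\Delta+1$ colors, and process the color classes in turn. Each node
independently draws a uniformly random ordering of $\Zset_h$. It takes the first label that does not
violate (a) with an already labeled neighbor. Such a label exists by the choice of $h$.

By rotational symmetry, each label is uniformly distributed. It is determined by the orderings drawn
within distance $\Delta$ in $H$. So there is $\lambda=\lambda(\Delta)$ such that each label depends on at
most $\lambda$ orderings, and each ordering affects at most $\lambda$ labels. A count in (b) has mean
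$r/h$. It depends on at most $\lambda r$ orderings, each of which changes it by at most $\lambda$. By the
bounded differences inequality, it violates (b) with probability at most
$2\exp(-2\epsilon^2r/(h^2\lambda^3))$. It shares an ordering with at most $2h\lambda^2r^2$ other counts.
For large $r$, the Local Lemma gives the labeling.

Form a bipartite graph with two copies $v^+,v^-$ of each node. Join $u^+$ to $v^-$ if $uv$ is an arc
along which the label increases by $1$ or $2$ modulo $h$. For a node $u$ with label
$i\in\{1,\dots,h-1\}$, spread weight $1-i/h$ evenly over its arcs to label $i+1$, and weight $i/h$ evenly
over its arcs to label $i+2$. For each label $j$, the amounts that a node of label $j-1$ and a node of
label $j-2$ send to label $j$ add up to $1-1/h$; here nodes of label $0$ send nothing. By (b), each $v^-$
receives weight at most
\[
(1-1/h)\,\frac{1+\epsilon}{1-\epsilon}\le1.
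\]
By Hall's theorem, some matching covers all $u^+$ whose label is not $0$. Reversing the arcs and
replacing each label $i$ by $h/2-i$ shows that some matching covers all $v^-$ whose label is not $h/2$.
By the Mendelsohn--Dulmage theorem (see~\cite{Schrijver}), one matching covers both sets.

The corresponding arcs partition the nodes into directed cycles and directed paths, where every path
starts at label $h/2$ and ends at label $0$. Each of them has at least $h/4\ge L$ nodes, so it can be cut
into paths with between $L$ and $2L$ nodes. Labels on one such path are at cyclic distance at most $4L$,
and (a) completes the proof.
\end{proof}

\subsection{Constructing the factor}

Fix $k\ge4$ and put
\[
L=32k,\qquad g=2Lk,\qquad \tau=80k(k+1)L,\qquad d=33\tau,\qquad \beta=(16d+k)^{g+1}.
\]
In a graph of maximum degree at most $16d+k$, a ball of radius $g$ has at most $\beta$ nodes, including
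its center. Let $G$ be $t$-tough, where $t$ is sufficiently large in terms of $k$.

By Lemma~\ref{l:reserve}, there are edge-disjoint $d$-rigid spanning subgraphs $H_1,H_2$ whose union $H$
has maximum degree at most $16d$. Lemma~\ref{l:robust} gives the following.
\begin{itemize}
\item[$(*)$] If $Q\subseteq E$ has maximum degree at most $2\beta$, and $Q$ is disjoint from $H_1$ or
from $H_2$, then $G-Q$ is $\tau$-tough.
\end{itemize}
Apply Lemma~\ref{l:paths} to $H$ and to a $2r$-factor of $G$, which exists by~\cite{EJKS}. Let $F$ be the
union of the resulting paths, and let $\Pset$ be the partition into their node sets.

For a spanning subgraph $R$, call an edge \emph{$R$-short} if its ends are at distance at most $g$ in
$R$. In particular, the edges of $R$ are $R$-short. Say that $R$ \emph{respects} an edge set $H'$ if $R$
has no cycle of length at most $g$ and no edge of $H'$ is $R$-short. Thus $F$ respects $H$.

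If $R$ respects $H'$ and the nodes $u,v$ are at distance more than $g$ in $R\cup H'$, then $R+uv$
respects $H'$. Indeed, a new short cycle, or a new short path between the ends of an edge of $H'$, would
give a $uv$-walk of length at most $g$ in $R\cup H'$.

\paragraph{Step 1: raising most degrees to $k-2$.}
Start with $R=F$, which has maximum degree at most $2\le k-2$. While possible, add to $R$ an edge of $G$
whose ends have degree less than $k-2$ in $R$ and are at distance more than $g$ in $R\cup H$. The final
graph $R$ respects $H$. Let $U$ be the set of nodes whose degree in $R$ is still less than $k-2$. Since
the process has stopped, $G[U]$ has maximum degree less than $\beta$.

\paragraph{Step 2: joining the paths.}
Obtain $G_1$ from $G$ by deleting $H_1$ and all $R$-short edges. No edge of $H_2$ is deleted, so $G_1$
is $\tau$-tough by $(*)$.

\begin{lemma}\label{l:private}
There are a matching $M$ of $G_1$ and pairwise disjoint sets $C_u\subseteq N_G(u)\setminus U$, for
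$u\in U$, such that $M$ forms a $k$-connected graph on $\Pset$, every $C_u$ has $\beta$ nodes, and $M$
covers no node of any $C_u$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:ports} to a direct sum of two matroids, with $V$ as the set of ports. The first
is $\Rig_k(\Pset)$ on the edges of $G_1$, where the ports of an edge are its ends. The elements of the
second are the pairs $(u,v)$ with $u\in U$ and $v\in N_G(u)\setminus U$, and $v$ is the only port of
$(u,v)$. A set of pairs is independent if it has at most $\beta$ pairs for each $u$. This matroid has
rank $\beta|U|$, because $G$ has minimum degree at least $2t$.

Let $S\subseteq V$, and discard the elements with a port in $S$. By Lemma~\ref{l:rank}, the rank of the
first matroid drops by at most $4k|S|/L=|S|/8$. Let $U'$ be the set of nodes of $U$ with fewer than
$\beta$ neighbors outside $U\cup S$. Each of them has at most $2\beta$ neighbors outside $S$, and $U'$
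contains an independent set of $G$ of size at least $|U'|/\beta$. By Lemma~\ref{l:tough}(ii),
$|U'|\le2\beta|S|/t$. So the rank of the second matroid drops by at most $2\beta^2|S|/t\le|S|/8$.

A base with disjoint ports now gives $M$ and the sets $C_u$. The connectivity of $M$ on $\Pset$ follows
from Lemma~\ref{l:rank} and (R2).
\end{proof}

\paragraph{Step 3: raising the other degrees to $k-2$.}
No edge of $G_1$ is $R$-short, so $R$ respects $H\cup M$. Start with $R'=R$. While some $u\in U$ has
degree less than $k-2$ in $R'$, add an edge $uv$ such that $v\in C_u$ is at distance more than $g$ from
$u$ in $R'\cup H\cup M$. A node outside $U$ gains at most one edge in this way, and only if $M$ does not
cover it. So $R'\cup M$ always has maximum degree at most $k-1$. The ball of radius $g$ around $u$
therefore has at most $\beta-1$ other nodes, and a suitable $v$ exists.

At the end, $R'$ has minimum degree at least $k-2$ and respects $H\cup M$. The graph $W=R'\cup M$ has
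maximum degree at most $k-1$ and is edge-disjoint from $H_1$.

\paragraph{Step 4: completing the factor.}
Let $Q$ be the set of $R'$-short edges of $G$ that are not in $R'$, and put $G_2=G-Q$. Then
$W\subseteq G_2$, and $Q\cup W$ is disjoint from $H_1$. By $(*)$, both $G_2$ and $G_2-W$ are
$\tau$-tough. Since $\tau\ge16k^2$, Lemma~\ref{l:complete} applies to $G_2$ with $a=1$. We obtain a
$k$-factor $K\supseteq W$ such that no edge of $K-R'$ is $R'$-short.

\subsection{Connectivity of the factor}

Suppose that $K$ has a separation $(A,Z,B)$ with $A,B\ne\emptyset$ and $|Z|<k$. Fewer than $k$ paths
of $F$ meet $Z$, and every other path lies in $A$ or in $B$. Since $M$ forms a $k$-connected graph on
$\Pset$, these other paths all lie on one side, say $B$. Hence $|A\cup Z|\le2L(k-1)<g$, and
$R'[A\cup Z]$ is a forest.

For $v\in A$, let $T_v$ be the tree of this forest that contains $v$. Every node of $A$ has all its
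$R'$-neighbors in $A\cup Z$, and it has at least $k-2\ge2$ of them. So all leaves of $T_v$ lie in $Z$,
and
\[
|V(T_v)\cap Z|\ge\deg_{R'}(v)\ge k-2 .
\]
If two different trees meet $A$, then $|Z|\ge2(k-2)\ge k$. Otherwise $A\subseteq V(T_v)$ for any
$v\in A$. The $k-\deg_{R'}(v)$ edges of $K-R'$ at $v$ are not $R'$-short, so their other ends lie in
$Z\setminus V(T_v)$. Again $|Z|\ge k$. Both cases contradict $|Z|<k$, and Theorem~\ref{t:fixed} is
proved.

\section{Conclusion}

For every $k\ge4$, the toughness needed for a $k$-connected $k$-factor is within a constant factor of
the toughness needed for an arbitrary $k$-factor. It would be interesting to know whether toughness
$(1+o(1))k$ suffices. The case $k=3$ seems to need a further idea. Lemma~\ref{l:complete} requires a
free unit of degree at every node, and a connected spanning subgraph of maximum degree $2$ already
contains a Hamiltonian path.

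\end{document}
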